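\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Homomorphic images of the Hawaiian earring group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove Conner's conjecture that an uncountable quotient of the Hawaiian earring group which embeds in the fundamental group of a planar or one-dimensional Peano continuum must be isomorphic to the Hawaiian earring group. Such quotients fall into continuum many isomorphism types, and continuum many of these are not the fundamental group of any Peano continuum. We attach to each such quotient a canonical tower of finitely generated groups and determine, up to free products with free groups, exactly which towers occur. We then prove that the conjecture does hold for images in one-dimensional fundamental groups that are closed in the shape topology.
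\end{abstract}

\section*{Introduction}

Joining a null sequence of circles at one point produces the plane continuum $\E$ known as the Hawaiian earring. We write $\HH$ for its fundamental group.

Higman \cite{hig} proved that a homomorphism from $\HH$ to a free group sees only finitely many of the circles. Morgan and Morrison \cite{mm}, Eda \cite{eda92}, and Cannon and Conner \cite{cc1} developed the description of $\HH$ by infinite words. Eda \cite{eda02} showed that, up to a change of base point, homomorphisms from $\HH$ to the fundamental group of a one-dimensional Peano continuum come from maps. Conner and Kent \cite{ck} did the same for planar Peano continua. These theorems underlie the results of Eda \cite{eda10} and Kent \cite{kent} that the fundamental group determines the homotopy type of such a continuum.

The uncountable images of $\HH$ are what connect the group to the space. Conner and Eda \cite{ce} in dimension one, and Conner and Kent \cite{ck} in the plane, recover the points where the space fails to be semilocally simply connected as equivalence classes of these subgroups. Adapting the terminology of \cite{ck}, we call a group a \emph{pseudo-Hawaiian earring group} if it is an uncountable quotient of $\HH$ and embeds in the fundamental group of a planar or one-dimensional Peano continuum. Conner and Kent ask which isomorphism types occur, and they record Conner's conjecture that $\HH$ is the only one.

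The abelian analogue of the conjecture is true: Nunke \cite{nun} proved that every endomorphic image of $\mathbb Z^{\mathbb N}$ is a direct product of copies of $\mathbb Z$. In the other direction, Conner and Kent \cite{ck2} found an uncountable image of $\HH$ in an inverse limit of free groups which is not isomorphic to $\HH$. Their example exploits a null sequence of elements that stays null after conjugation by a fixed nontrivial element, and this cannot happen for null sequences of essential loops in a one-dimensional space. We show that the conjecture fails already inside $\HH$.

\medskip
\textbf{Theorem \ref{main}} \emph{For every finitely generated group $\Gamma$ there is an endomorphism of $\HH$ whose image $G_\Gamma$ is uncountable and has the following properties.}
\begin{enumerate}
\item \emph{If $\Gamma$ is not free, then $G_\Gamma$ is not isomorphic to $\HH$.}
\item \emph{If $\Gamma$ is not finitely presented, then $G_\Gamma$ is not isomorphic to the fundamental group of any Peano continuum.}
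\item \emph{If $\Gamma$ and $\Gamma'$ are freely indecomposable and not free, and $G_\Gamma\cong G_{\Gamma'}$, then $\Gamma\cong\Gamma'$.}
\end{enumerate}

The simplest counterexample is explicit. Label the circles of the target by $t_1,x_1,t_2,x_2,\dots$, and let $w_1,w_2,\dots$ be the list
\[
x_1,\quad x_2x_1^{-1},\quad x_1^2,\quad x_3x_2^{-1},\quad x_2^2,\quad x_4x_3^{-1},\quad x_3^2,\quad\dots
\]
Send the circles $a_1,a_2,\dots$ of the domain to
\[
a_1\mapsto t_1,\qquad a_{2n}\mapsto t_{n+1}t_n^2,\qquad a_{2n+1}\mapsto t_{n+1}w_nt_{n+1}^{-1}.
\]
The image is $G_{\mathbb Z/2}$. It contains every finite word, but the evident product giving $t_n$ uses $a_1$ a total of $2^{n-1}$ times, and such products cannot be strung together infinitely often.

To tell the images apart we use the following invariant. Given a surjection $\phi:\HH\to G$, let $Q_m(\phi)$ be the quotient of $G$ obtained by killing everything carried by the circles of index at least $m$. In Section \ref{sec:tower} we prove that, for $G\leq\HH$, the tower $(Q_m(\phi))$ depends only on the abstract group $G$, up to pro-isomorphism. The tower is always \emph{admissible}: its groups are finitely generated, and its bonding maps are surjections whose kernels are normal closures of finite sets. The conjecture predicts a tower of free groups. In Section \ref{sec:real} we show that, apart from free factors, admissibility is the only constraint.

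\medskip
\textbf{Theorem \ref{real}} \emph{Let $(\Gamma_m)$ be an admissible tower. There is an endomorphism $\phi$ of $\HH$ with uncountable image such that a cofinal subtower of $(Q_j(\phi))$ is the free product $(\Gamma_m*\Phi_m)$ of the given tower with a tower of finitely generated free groups.}
\medskip

The images we construct are proper dense subgroups of $\HH$. In Section \ref{sec:closed} we show that the failure to be closed is essential.

\medskip
\textbf{Theorem \ref{closed}} \emph{Let $X$ be a one-dimensional Peano continuum and let $G$ be the image of a homomorphism $\HH\to\pi_1(X)$. Then $G$ is dense in a subgroup of $\pi_1(X)$ which is free of finite rank or isomorphic to $\HH$. If $G$ is closed in the shape topology, then $G$ itself is free of finite rank or isomorphic to $\HH$.}
\medskip

The same method shows that a retract of the fundamental group of a one-dimensional Peano continuum is again such a group. We do not claim that the tower is a complete invariant, and we do not classify pseudo-Hawaiian earring groups up to isomorphism.

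The category argument in Section \ref{sec:tower} goes back to Shelah \cite{she} and Pawlikowski \cite{paw}, and Corson \cite{cor} developed it for analytic normal subgroups. Folded graphs and cores are taken from Stallings \cite{sta}. The main new step is Proposition \ref{extend}, which extends homomorphisms from finite words to a nonclosed group of infinite words.

\section{Definitions}

A \emph{Peano continuum} is a connected, locally connected, compact metric space. ``One-dimensional'' means of dimension at most one. A point is \emph{bad} if the space is not semilocally simply connected there. We write $F(S)$ for the free group on $S$ and $\ncl{S}$ for a normal closure.

Let $0$ be the common point of the circles of $\E$, and let $a_n\in\HH$ be the class of the $n$th circle. Let $\E_n$ be the union of the circles of index at least $n$. Put $\HH_n=\pi_1(\E_n,0)$ and $F_n=F(a_1,\dots,a_n)$. Then $\HH=F_n*\HH_{n+1}$, and the projection $P_n:\HH\to F_n$ has kernel $\ncl{\HH_{n+1}}$.

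A one-dimensional continuum $X$ is an inverse limit of finite graphs $X_i$. For any such system the homomorphism $\pi_1(X)\to\varprojlim\pi_1(X_i)$ is injective \cite{cf,ek}. Giving each $\pi_1(X_i)$ the discrete topology induces the \emph{shape topology} on $\pi_1(X)$. It is Hausdorff and independent of the system, and maps and changes of base point induce continuous homomorphisms. In particular, $\HH$ is a subgroup of the Polish group $\widehat F=\varprojlim F_n$.

\begin{thm}[Higman \cite{hig}; see also \cite{eda92}]\label{higman}
Every homomorphism from $\HH$ to a free group kills some $\HH_n$.
\end{thm}

Thus every endomorphism of $\HH$ is continuous.

\begin{thm}[Eda \cite{eda10}]\label{eda}
Every homomorphism between fundamental groups of one-dimensional Peano continua is induced by a map, followed by a change of base point.
\end{thm}

Let $\cA$ be a countably infinite alphabet. A \emph{word} is a function $W$ from a linearly ordered set of \emph{positions} to $\cA^{\pm1}$ which takes each value finitely often. Words are considered up to order isomorphism. A \emph{subword} is the restriction of $W$ to an interval. For finite $S\subset\cA$, let $W_S$ be the finite word left after deleting the letters outside $S^{\pm1}$.

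Two words $V,W$ are \emph{equivalent} if $V_S=W_S$ in $F(S)$ for every finite $S$. A word is \emph{null} if it is equivalent to the empty word. It is \emph{reduced} if it has no nonempty null subword. The equivalence classes form a group $\HH(\cA)$ containing $F(\cA)$, and any enumeration of $\cA$ identifies this group with $\HH$. We use three standard facts \cite{eda92,cc1}; see also \cite[\S2]{bz}.

\begin{enumerate}
\item[(W1)] Each word is equivalent to a unique reduced word. The reduced word is obtained by deleting a set of positions, each of whose maximal intervals carries a null subword.
\item[(W2)] If $U$ and $V$ are reduced, then $U=U'C$ and $V=C^{-1}V'$ as concatenations, with $U'V'$ reduced.
\item[(W3)] If $s_1,s_2,\dots$ are finite words and each letter occurs in only finitely many of them, then the substitution $a_n\mapsto s_n$ defines a homomorphism $\HH\to\HH(\cA)$.
\end{enumerate}

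\begin{defn}
A \emph{tower} is an inverse sequence of groups with surjective bonding maps. It is \emph{admissible} if its groups are finitely generated and the kernel of each bonding map is the normal closure of a finite set.

If $\phi$ is a homomorphism from $\HH$ with image $G$, let $N_m(\phi)$ be the normal closure of $\phi(\HH_m)$ in $G$. The groups $Q_m(\phi)=G/N_m(\phi)$ form the \emph{tower of $\phi$}.
\end{defn}

This tower is admissible. Indeed, $Q_m(\phi)$ is a quotient of $F_{m-1}$, and the kernel of $Q_{m+1}(\phi)\to Q_m(\phi)$ is normally generated by $\phi(a_m)$.

\section{The tower of an image}\label{sec:tower}

A subset of a Polish space is \emph{analytic} if it is a continuous image of a Polish space. Analytic sets have the Baire property, and the class of analytic sets is closed under continuous images and preimages \cite{kec}. For a Peano continuum $Y$, let $\Omega Y$ be the Polish space of based loops with the uniform topology.

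\begin{lem}\label{baire}
Let $G\leq\HH$, and let $N$ be a normal subgroup of countable index in $G$ which is analytic in $\widehat F$. Then every homomorphism $\psi:\HH\to G$ carries some $\HH_n$ into $N$.
\end{lem}

\begin{proof}
Suppose not, and choose $h_n\in\HH_n$ with $\psi(h_n)\notin N$ for every $n$. For $A\subset\mathbb N$, let $h_A\in\HH$ be the product of the $h_n$ with $n\in A$, in increasing order. The function $A\mapsto\psi(h_A)$ from the Cantor set $2^{\mathbb N}$ to $\widehat F$ is continuous, by Theorem \ref{higman}. The preimages of the cosets of $N$ are countably many analytic sets covering $2^{\mathbb N}$. Hence one of them, $D$, is comeager in a cylinder specified by the first $k$ coordinates.

Fix $n>k$. Changing the $n$th coordinate is a homeomorphism of this cylinder, so there is a set $A$ with $n\notin A$ such that both $A$ and $A\cup\{n\}$ lie in $D$. Write $h_A=uv$ and $h_{A\cup\{n\}}=uh_nv$. Their images agree in $G/N$, so $\psi(h_n)\in N$. This is a contradiction.
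\end{proof}

The map $\Omega\E\to\widehat F$ is continuous, and the loops representing elements of $\ker P_{m-1}$ form a closed set. So $\ker P_{m-1}$ is analytic. If $\phi$ is an endomorphism of $\HH$, then $N_m(\phi)=\phi(\ker P_{m-1})$ is therefore analytic, and it has countable index in $\phi(\HH)$. Lemma \ref{baire} now gives the following.

\begin{thm}\label{inv}
Let $G\leq\HH$ and let $\phi,\psi:\HH\to G$ be surjections. For every $m$ there is an $n$ such that $N_n(\psi)\subset N_m(\phi)$. Consequently the tower of $\phi$ depends, up to pro-isomorphism, only on the abstract group $G$.
\end{thm}

By Corollary \ref{embed} below, this applies to every pseudo-Hawaiian earring group.

For the next result we need nerves. Let $\cU$ be a finite cover of a Peano continuum $Y$ by connected open sets. A canonical map to the nerve induces a surjection $\nu_{\cU}$ from $\pi_1(Y)$ onto the fundamental group of the nerve, which is finitely presented. The kernel of $\nu_{\cU}$ is normally generated by loops each of which lies in the union of two intersecting members of $\cU$ \cite{bf}; see also \cite{cc3}.

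\begin{prop}\label{peano}
Let $\phi$ be an endomorphism of $\HH$ whose image $G$ is isomorphic to the fundamental group of a Peano continuum. Then for every $m$ there is an $n\geq m$ such that the bonding map $Q_n(\phi)\to Q_m(\phi)$ factors through a finitely presented group.
\end{prop}

\begin{proof}
Let $\theta:\pi_1(Y)\to G$ be an isomorphism. By Theorem \ref{higman} and Lemma \ref{small}, each $P_k\theta$ factors through the fundamental group of a nerve. Uniformly close loops have homotopic images in a nerve, so $\theta$ induces a continuous map $\Omega Y\to\widehat F$. For any $\cU$, the loops killed by $\nu_{\cU}$ form a closed subset of $\Omega Y$. Hence $M_{\cU}=\theta(\ker\nu_{\cU})$ is analytic. It is normal in $G$, and $G/M_{\cU}$ is finitely presented.

By Lemma \ref{baire}, the composition $\pi_1(Y)\to G\to Q_m(\phi)$ satisfies the hypothesis of Lemma \ref{small}. Thus $M_{\cU}\subset N_m(\phi)$ for some $\cU$. Applying Lemma \ref{baire} to $M_{\cU}$ and $\phi$ gives $N_n(\phi)\subset M_{\cU}$ for all large $n$. So the bonding map factors through $G/M_{\cU}$.
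\end{proof}

\section{Images with a prescribed tower}\label{sec:real}

Let $\cA$ be the disjoint union of $\{t_1,t_2,\dots\}$ and a countable set $\cX$. Fix a sequence $w_1,w_2,\dots$ of nonempty, cyclically reduced, finite words in $\cX$. We assume that these words generate $F(\cX)$ and that each letter occurs in only finitely many of them. Put
\[
c_n=t_{n+1}t_n^2,\qquad d_n=t_{n+1}w_nt_{n+1}^{-1}.
\]
By (W3) there is a homomorphism $\phi:\HH\to\HH(\cA)\cong\HH$ given by the substitution
\[
a_1\mapsto t_1,\qquad a_{2n}\mapsto c_n,\qquad a_{2n+1}\mapsto d_n .
\]
Let $G$ be its image, and let $T_m=\phi(\HH_{2m})$.

The group $G$ contains every $t_n$, by induction, and so it contains every $w_n$. Thus $G\supset F(\cA)$, and $G$ is generated by $F(\cA)$ and $T_m$ for each $m$. It is also uncountable: it contains $\prod_{n\in A}c_{2n}$ for each $A\subset\mathbb N$, and the exponent sums of the letters $t_{2n}$ recover $A$.

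\subsection{Reading infinite words in a graph}

Fix $m\geq1$. For $n\geq m$, let $\Theta_n$ be the directed labelled graph consisting of a triangle
\[
o\xrightarrow{\ t_{n+1}\ }v_n\xrightarrow{\ t_n\ }u_n\xrightarrow{\ t_n\ }o
\]
together with a cycle, attached at $v_n$, that spells $w_n$. Let $\Theta$ be the union of the $\Theta_n$ for $n\geq m$, which meet only in the vertex $o$. An edge traversed backwards spells the inverse of its label.

The graph $\Theta$ is \emph{folded}: each element of $\cA^{\pm1}$ can be spelled in at most one way starting from a given vertex. The labels of the finite closed edge paths at $o$ represent the subgroup of $F(\cA)$ generated by the $c_n$ and $d_n$ with $n\geq m$.

\begin{defn}
Let $W$ be a word with set of positions $L$. A \emph{cut} is an initial segment of $L$, possibly empty or all of $L$. It is a \emph{limit cut} if it is nonempty and has no last element, or if its complement is nonempty and has no first element.

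A \emph{reading} of $W$ is a function $\rho$ from cuts to vertices of $\Theta$ such that:
\begin{enumerate}
\item for each position $i$, an edge spells $W(i)$ from $\rho(\{j<i\})$ to $\rho(\{j\leq i\})$;
\item $\rho$ takes the value $o$ at every limit cut.
\end{enumerate}
We say that the reading goes from $\rho(\emptyset)$ to $\rho(L)$.
\end{defn}

A reading of a finite word is just an edge path. A reading of $W$ restricts to a reading of each subword, and it reverses to a reading of $W^{-1}$.

\begin{lem}\label{null}
If a null word $W$ has a reading from $u$ to $v$, then $u=v$.
\end{lem}

\begin{proof}
Choose $k>m$ so that $u$ and $v$ lie in $\Theta'=\Theta_m\cup\dots\cup\Theta_{k-1}$. Let $S$ consist of $t_1,\dots,t_k$ and the letters that occur in $w_m,\dots,w_{k-1}$. Form a graph $\Delta$ from $\Theta'$ by adding an edge labelled $t_k$ from $v_{k-1}$ to $o$, and a loop at $o$ for each letter of $S\cap\cX$. The graph $\Delta$ is folded.

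Define a map $r$ from the vertices of $\Theta$ to those of $\Delta$ as follows. It is the identity on $\Theta'$, it sends $u_k$ to $v_{k-1}$, and it sends every other vertex to $o$. Then $r$ takes each edge with label in $S$ to an edge with the same label. It sends both ends of every other edge to $o$.

Let $\rho$ be the given reading, and consider a nonempty subword of $W$ with no letter in $S^{\pm1}$. Each of the two cuts bounding it is either adjacent to one of its positions or is a limit cut. So $r\rho$ equals $o$ at both. It follows that $W_S$ labels an edge path in $\Delta$ from $u$ to $v$. Since $W_S$ is freely trivial and $\Delta$ is folded, this path is closed.
\end{proof}

\begin{lem}\label{reduce}
If $W$ has a reading from $u$ to $v$, then so does its reduced form. In particular, the reduced word of each element of $T_m$ has a reading from $o$ to $o$.
\end{lem}

\begin{proof}
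Let $\rho$ be the reading, and let $L'\subset L$ be the set of positions retained in (W1). For a cut $c$ of $L'$, let $c_-$ and $c_+$ be the smallest and largest cuts of $L$ that meet $L'$ in $c$. The set $c_+\setminus c_-$ is empty or is a maximal interval of deleted positions. So $\rho(c_-)=\rho(c_+)$ by Lemma \ref{null}. Call this vertex $\rho'(c)$.

The first condition for a reading passes from $\rho$ to $\rho'$. If $c$ is nonempty and has no last element, then the same is true of $c_-$. If the complement of $c$ is nonempty and has no first element, then the same is true of the complement of $c_+$. In both cases $\rho'(c)=o$. Thus $\rho'$ is a reading from $u$ to $v$.

An element of $T_m$ is represented by a possibly infinite concatenation of blocks $c_n^{\pm1}$ and $d_n^{\pm1}$ with $n\geq m$. Read each block along its closed path at $o$, and assign $o$ to every cut that does not split a block. A cut that splits a block is not a limit cut, so this is a reading from $o$ to $o$.
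\end{proof}

\begin{lem}\label{unique}
An infinite reduced word has at most one reading.
\end{lem}

\begin{proof}
We first check that each of the words
\[
t_{n+1}x,\qquad t_n^{-1}x,\qquad t_{n+1}t_nt_n,\qquad t_n^{-1}t_n^{-1}t_{n+1}^{-1}\qquad(n\geq m,\ x\in\cX^{\pm1})
\]
labels at most one edge path in $\Theta$. The only vertices meeting both a $t$-edge and an $\cX$-edge are the $v_j$, and the $t$-letters by which one can arrive at $v_j$ are $t_{j+1}$ and $t_j^{-1}$. This settles the first two words.

For the third, the edges labelled $t_{n+1}$ end at $v_n$, $u_{n+1}$ and $o$. No edge labelled $t_n$ starts at $u_{n+1}$. If one starts at $o$, then it ends at $v_{n-1}$, where no edge labelled $t_n$ starts. So the path must be the triangle of $\Theta_n$. The fourth word is the inverse of the third.

Now let $\rho$ and $\rho'$ be readings of an infinite reduced word $W$, and let $c$ be a cut. Because $\Theta$ is folded, it is enough to show that they agree at some cut that differs from $c$ by finitely many positions. We are done if one of these cuts is a limit cut, so assume that none is. After inverting $W$ if necessary, the complement of $c$ is infinite. It then begins with an infinite sequence of consecutive positions.

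Along these positions $\rho$ traces an infinite edge path. The path has no backtracking, since $W$ is reduced, and it uses each edge finitely often. Each $\Theta_n$ is finite, so the path visits $o$. From $o$ it spells $t_{n+1}$ or $t_n^{-1}t_n^{-1}$ for some $n$ and arrives at $v_n$. It then enters the cycle or continues around the triangle. In either case it spells one of the four words above, and $\rho$ and $\rho'$ agree there.
\end{proof}

\subsection{Computing the tower}

\begin{prop}\label{extend}
Let $q:F(\cA)\to K$ be a homomorphism that kills $c_n$ and $d_n$ for all $n\geq m$. Then $q$ extends to a homomorphism $G\to K$ that kills $T_m$.
\end{prop}

\begin{proof}
For a vertex $v$ of $\Theta$, let $e(v)$ be the value of $q$ on the label of a finite edge path from $o$ to $v$. By hypothesis this does not depend on the path. If a finite word $W$ labels a path from $u$ to $v$, then
\begin{equation}\label{potential}
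q(W)=e(u)^{-1}e(v).
\end{equation}

Call a reduced word a \emph{piece} if it is finite or has a reading. For a finite piece, put $\bar q(W)=q(W)$. An infinite piece has exactly one reading, by Lemma \ref{unique}. If that reading goes from $u$ to $v$, put $\bar q(W)=e(u)^{-1}e(v)$.

Subwords and inverses of pieces are pieces, and $\bar q(W^{-1})=\bar q(W)^{-1}$. If a piece $W$ is a concatenation $W'W''$, then $\bar q(W)=\bar q(W')\bar q(W'')$. This is clear when $W$ is finite. When $W$ is infinite, restrict its reading to $W'$ and $W''$, and use Lemma \ref{unique} on an infinite part and \eqref{potential} on a finite part.

Let $\mathcal S$ be the set of reduced words that are finite concatenations of pieces. For $W=W_1\cdots W_k$ in $\mathcal S$, put $\bar q(W)=\bar q(W_1)\cdots\bar q(W_k)$. Any two such decompositions have a common refinement, so this is well defined. The set $\mathcal S$ is closed under inverses and subwords.

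Given $U,V\in\mathcal S$, write $U=U'C$ and $V=C^{-1}V'$ as in (W2). Their product in $\HH(\cA)$ is $U'V'$, which lies in $\mathcal S$, and
\[
\bar q(U)\bar q(V)=\bar q(U')\bar q(C)\bar q(C)^{-1}\bar q(V')=\bar q(U'V').
\]
Hence $\mathcal S$ is a subgroup of $\HH(\cA)$, and $\bar q$ is a homomorphism on $\mathcal S$ extending $q$. By Lemma \ref{reduce} and \eqref{potential}, $\mathcal S$ contains $T_m$ and $\bar q$ kills $T_m$. Finally, $G\subset\mathcal S$ because $G$ is generated by $F(\cA)$ and $T_m$.
\end{proof}

\begin{cor}\label{compute}
For every $m$, the inclusion $F(\cA)\subset G$ induces an isomorphism
\[
F(t_1,c_1,\dots,c_{m-1})\;*\;\bigl(F(\cX)/\ncl{w_n:n\geq m}\bigr)\;\cong\;Q_{2m}(\phi).
\]
\end{cor}

\begin{proof}
The elements $t_1,c_1,c_2,\dots$ form a basis of $F(t_1,t_2,\dots)$, and $d_n$ is conjugate to $w_n$. So the left side is $K=F(\cA)/\ncl{c_n,d_n:n\geq m}$. The natural homomorphism $K\to Q_{2m}(\phi)$ is onto, since $F(\cA)$ and $T_m$ generate $G$. Applying Proposition \ref{extend} to the quotient map $F(\cA)\to K$ gives it a left inverse.
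\end{proof}

\begin{thm}\label{real}
Let $(\Gamma_m)$ be an admissible tower. There are an endomorphism $\phi$ of $\HH$ with uncountable image, integers $j_1<j_2<\cdots$, and a tower $(\Phi_m)$ of finitely generated free groups such that
\[
Q_{j_m}(\phi)\cong\Gamma_m*\Phi_m,
\]
with each bonding map the free product of the bonding maps of the two factors.
\end{thm}

\begin{proof}
Take $Y_n$ and $R_n$ from Lemma \ref{present}, and put $Y_0=R_0=\emptyset$. Let $\cX$ consist of letters $x_{n,y}$ for $y\in Y_n$. We interpret $x_{n,y}$ as $1$ when $y\notin Y_n$. For $r\in R_n$, let $r(x_n)$ be the result of replacing each $y$ in $r$ by $x_{n,y}$. For $n\geq0$, define a finite block of words
\[
B_n=\{x_{n+1,y}\,x_{n,y}^{-1}:y\in Y_{n+1}\}\cup\{r(x_n):r\in R_n\}.
\]
Cyclically reduce these words, discard the empty ones, and list the blocks in order as $w_1,w_2,\dots$. The words of the first kind generate $F(\cX)$, and a letter $x_{n,y}$ occurs only in $B_{n-1}$ and $B_n$. So the construction above applies and gives $\phi$.

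Fix $m\geq1$. Modulo the blocks $B_n$ with $n\geq m$, we have $x_{n,y}=x_{m,y}$ for all $n>m$. The free group on the remaining letters $x_{n,y}$, $n\leq m$, has the basis
\[
\{x_{m,y}:y\in Y_m\}\;\cup\;\{x_{n+1,y}\,x_{n,y}^{-1}:1\leq n<m,\ y\in Y_n\}.
\]
The remaining relations are those of $\bigcup_{n\geq m}R_n$, written in the letters $x_{m,y}$, with the letters $y\notin Y_m$ set equal to $1$. By Lemma \ref{present}, they turn the first part of this basis into a generating set of a free factor $\Gamma_m$. Thus
\[
F(\cX)/\ncl{B_n:n\geq m}=\Gamma_m*\Phi'_m,
\]
where $\Phi'_m$ is free on the second part of the basis.

In passing from $m+1$ to $m$, the letter $x_{m+1,y}$ goes to $x_{m,y}$. This is the given bonding map $\Gamma_{m+1}\to\Gamma_m$. The new basis elements of $\Phi'_{m+1}$ are killed and the old ones are preserved. Now let $w_{n_m}$ be the first word of $B_m$, and put $j_m=2n_m$. Corollary \ref{compute} gives the result, with $\Phi_m=\Phi'_m*F(t_1,c_1,\dots,c_{n_m-1})$.
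\end{proof}

\subsection{The counterexamples}

\begin{thm}\label{main}
For every finitely generated group $\Gamma$ there is an endomorphism of $\HH$ whose image $G_\Gamma$ is uncountable and has the following properties.
\begin{enumerate}
\item If $\Gamma$ is not free, then $G_\Gamma$ is not isomorphic to $\HH$.
\item If $\Gamma$ is not finitely presented, then $G_\Gamma$ is not isomorphic to the fundamental group of any Peano continuum.
\item If $\Gamma$ and $\Gamma'$ are freely indecomposable and not free, and $G_\Gamma\cong G_{\Gamma'}$, then $\Gamma\cong\Gamma'$.
\end{enumerate}
\end{thm}

\begin{proof}
The constant tower $\Gamma\leftarrow\Gamma\leftarrow\cdots$ is admissible. Let $G_\Gamma$ be the image given by Theorem \ref{real}. Its tower has a cofinal subtower $(\Gamma*\Phi_m)$ whose bonding maps are the identity on $\Gamma$.

(1) The tower of the identity of $\HH$ consists of free groups. If $G_\Gamma\cong\HH$, then Theorem \ref{inv} shows that some bonding map $\Gamma*\Phi_n\to\Gamma*\Phi_1$ factors through a free group. So $\Gamma$ embeds in a free group and is free.

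(2) Suppose that $G_\Gamma$ is the fundamental group of a Peano continuum. By Proposition \ref{peano}, some bonding map $\Gamma*\Phi_n\to\Gamma*\Phi_1$ factors through a finitely presented group. Then $\Gamma$ is a retract of that group, and so it is finitely presented.

(3) Applying Theorem \ref{inv} three times gives homomorphisms
\[
\Gamma'*\Psi_l\xrightarrow{\ \gamma\ }\Gamma*\Phi_n\xrightarrow{\ \alpha\ }\Gamma'*\Psi_k\xrightarrow{\ \beta\ }\Gamma*\Phi_1,
\]
where the $\Psi_i$ are free and $\alpha\gamma$ and $\beta\alpha$ are bonding maps. So $\gamma$ is injective on $\Gamma'$, and $\alpha$ is injective on every conjugate of $\Gamma$. By the Kurosh subgroup theorem, $\gamma(\Gamma')$ lies in a conjugate $\Gamma^g$ of $\Gamma$, and $\alpha(\Gamma^g)$ lies in a conjugate of $\Gamma'$. But $\alpha(\Gamma^g)$ contains $\alpha\gamma(\Gamma')=\Gamma'$, and distinct conjugates of a free factor intersect trivially. Therefore $\alpha$ maps $\Gamma^g$ isomorphically onto $\Gamma'$.
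\end{proof}

The earring is both planar and one-dimensional, so part (1) refutes Conner's conjecture in both settings.

\begin{cor}
There are exactly $2^{\aleph_0}$ isomorphism types of pseudo-Hawaiian earring groups. Among them, $2^{\aleph_0}$ are not the fundamental group of any Peano continuum.
\end{cor}

\begin{proof}
There are $2^{\aleph_0}$ isomorphism types of finitely generated groups $\Lambda$ \cite{neu}. A countable group has only countably many finitely generated subgroups, so the groups $\Lambda\times\mathbb Z/2$ also fall into $2^{\aleph_0}$ types. They have torsion and nontrivial center, so they are freely indecomposable and not free. Only countably many of these types are finitely presented. Parts (2) and (3) of Theorem \ref{main} now give the lower bound.

For the upper bound, Corollary \ref{embed} shows that each pseudo-Hawaiian earring group is isomorphic to the image of an endomorphism of $\HH$. An endomorphism is continuous, so it is determined by its values on the $a_n$.
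\end{proof}

\section{Closed images}\label{sec:closed}

This section does not depend on Sections \ref{sec:tower} and \ref{sec:real}. We begin with a version of the Stallings core for maps of Peano continua.

\begin{prop}\label{core}
Let $f:Y\to X$ be a based map from a Peano continuum to a one-dimensional Peano continuum. There are a one-dimensional Peano continuum $C$ and based maps $g:Y\to C$ and $h:C\to X$ such that $f=hg$, $h_*$ is injective, and $f_*\pi_1(Y)$ is dense in $h_*\pi_1(C)$. If $Y=\E$, then $C$ has no bad point other than possibly $g(0)$.
\end{prop}

\begin{proof}
Write $X$ as an inverse limit of connected finite graphs $X_i$. Let $G_i$ be the image of $\pi_1(Y)$ in $\pi_1(X_i)$, and let $\widetilde X_i$ be the corresponding based covering space. The maps $Y\to X_i$ lift to maps $g_i:Y\to\widetilde X_i$. The bonding maps lift to maps $\widetilde X_{i+1}\to\widetilde X_i$, which are compatible with the $g_i$ by uniqueness of lifts.

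The set $C_i=g_i(Y)$ is a subcontinuum of a locally finite graph, so it is a finite graph. Its inclusion in $\widetilde X_i$ is injective on fundamental groups, while $g_i$ induces a surjection onto $\pi_1(\widetilde X_i)$. Hence $\pi_1(C_i)=G_i$, and $\pi_1(Y)$ maps onto $\pi_1(C_i)$.

Put $C=\varprojlim C_i$, with the induced maps $g$ and $h$. Each $g_i$ maps onto $C_i$, so $g$ is onto by compactness. Thus $C$ is a one-dimensional Peano continuum. Its fundamental group embeds in $\varprojlim G_i$, which is the closure of $f_*\pi_1(Y)$ in $\varprojlim\pi_1(X_i)$. This proves the first assertion.

Now let $Y=\E$, and suppose that $z\neq g(0)$ is a bad point of $C$. Choose $n$ with $z\notin g(\E_n)$. Every neighborhood of $z$ contains a simple closed curve, since a loop whose image contains none lies in a dendrite and is inessential. So we can choose, one after another, simple closed curves $J_1,\dots,J_n$ missing $g(\E_n)$, and points $z_l\in J_l\setminus\{z\}$ with $z_l\notin J_{l+1}\cup\dots\cup J_n$.

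For each $l$, map the closed set $J_l\cup\dots\cup J_n\cup g(\E_n)$ to the circle as follows. Wrap a short arc of $J_l$ about $z_l$ once around the circle, and send everything else to a single point. Since $\dim C\leq1$, this map extends over $C$ \cite{hw}. Let $\kappa_l:\pi_1(C)\to\mathbb Z$ be the induced homomorphism. Evaluating on $J_1,\dots,J_n$ gives a triangular matrix with diagonal entries $\pm1$, so the $\kappa_l$ are linearly independent.

A map from $C$ to the circle factors up to homotopy through $C_i$ for all large $i$, and $\HH$ maps onto $\pi_1(C_i)$. Hence the $n$ homomorphisms $\kappa_lg_*:\HH\to\mathbb Z$ are also linearly independent. They all kill $\HH_n$, so they factor through $F_{n-1}$. This is impossible.
\end{proof}

\begin{thm}\label{closed}
Let $X$ be a one-dimensional Peano continuum and let $G$ be the image of a homomorphism $\HH\to\pi_1(X)$. Then $G$ is dense in a subgroup of $\pi_1(X)$ which is free of finite rank or isomorphic to $\HH$. If $G$ is closed in the shape topology, then $G$ itself is free of finite rank or isomorphic to $\HH$.
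\end{thm}

\begin{proof}
By Theorem \ref{eda}, we may change the base point and assume that $G=f_*(\HH)$ for a map $f:\E\to X$. Take $C$ and $h$ from Proposition \ref{core}. A one-dimensional Peano continuum with at most one bad point is homotopy equivalent to a finite graph or to $\E$ \cite{eda10,cm}. So $h_*\pi_1(C)$ is the required subgroup, and it equals $G$ when $G$ is closed.
\end{proof}

\begin{cor}\label{embed}
The pseudo-Hawaiian earring groups are, up to isomorphism, exactly the uncountable images of endomorphisms of $\HH$.
\end{cor}

\begin{proof}
The fundamental group of a planar Peano continuum embeds in that of a one-dimensional Peano continuum \cite{cc4}. By Theorem \ref{closed}, every pseudo-Hawaiian earring group therefore embeds in $\HH$. The converse holds by definition.
\end{proof}

\begin{cor}
Every retract of the fundamental group of a one-dimensional Peano continuum is isomorphic to the fundamental group of a one-dimensional Peano continuum. Every retract of $\HH$ is free of finite rank or isomorphic to $\HH$.
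\end{cor}

\begin{proof}
By Theorem \ref{eda}, a retraction is induced by a map up to a change of base point, so it is continuous. Its image is its set of fixed points, and is therefore closed. Now apply Proposition \ref{core} and Theorem \ref{closed}.
\end{proof}

We leave open whether a pseudo-Hawaiian earring group that is the fundamental group of some Peano continuum must be isomorphic to $\HH$.

\renewcommand{\thethm}{A\arabic{thm}}
\setcounter{thm}{0}
\section*{APPENDIX}

The first lemma is standard; compare \cite{cc3}.

\begin{lem}\label{small}
Let $Y$ be a Peano continuum and $q:\pi_1(Y)\to K$ a homomorphism. Suppose that for every homomorphism $\sigma:\HH\to\pi_1(Y)$, the composition $q\sigma$ kills some $\HH_n$. Then $q$ factors through $\nu_{\cU}$ for some finite cover $\cU$ of $Y$ by connected open sets.
\end{lem}

\begin{proof}
A loop anywhere in $Y$ determines a conjugacy class in $\pi_1(Y)$, so it makes sense to ask whether $q$ kills it. Suppose that arbitrarily small loops survive. By compactness, a sequence of surviving loops converges to a point $y$. Join these loops to $y$ by a null sequence of paths. This gives a map $\E\to Y$, and hence a homomorphism $\sigma$, with $q\sigma(a_n)\neq1$ for every $n$. That contradicts the hypothesis.

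So there is an $\epsilon>0$ such that $q$ kills all loops of diameter less than $\epsilon$. If the members of $\cU$ have diameter less than $\epsilon/2$, then $q$ kills $\ker\nu_{\cU}$.
\end{proof}

\begin{lem}\label{present}
Let $(\Gamma_m)$ be an admissible tower. There are nonempty finite sets $Y_1\subset Y_2\subset\cdots$ with union $Y_\infty$, finite sets $R_n\subset F(Y_n)$, and surjections $p_m:F(Y_\infty)\to\Gamma_m$ compatible with the bonding maps, such that $p_m$ kills $Y_\infty\setminus Y_m$ and
\[
\ker p_m=\ncl{R_n:n\geq m}.
\]
\end{lem}

\begin{proof}
Let $Z_1$ index a nonempty finite generating set of $\Gamma_1$. Given generators of $\Gamma_m$ indexed by $Z_1\cup\dots\cup Z_m$, lift them to $\Gamma_{m+1}$. The lifts generate $\Gamma_{m+1}$ together with finitely many elements of the kernel of the bonding map. Index these elements by a new set $Z_{m+1}$. With $Y_\infty=\bigcup_jZ_j$, this defines compatible surjections $p_m$ such that $p_m$ kills $Z_j$ for $j>m$.

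Put $M_m=\ker p_m$. By admissibility there is a finite set $R'_m\subset M_m$ with $M_m=\ncl{R'_m}M_{m+1}$. Enumerate each $M_m$. For $m\leq n$, write each of the first $n$ elements of $M_m$ as $g'g''$, with $g'\in\ncl{R'_m,\dots,R'_{n-1}}$ and $g''\in M_n$. Let $R_n$ consist of $R'_n$ and these finitely many elements $g''$.

Then $R_n\subset M_n$, and every element of $M_m$ lies in $\ncl{R_n:n\geq m}$. Finally, choose the increasing finite sets $Y_n$ so that $Y_n$ contains $Z_1\cup\dots\cup Z_n$ and the letters that occur in $R_n$.
\end{proof}

\end{document}
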